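\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\DE}{{\rm DE}}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\meV}{\,{\rm meV}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\begin{document}

\title{Stable mass varying neutrinos from a rotating acceleron in SUSY\\
{\large -- How fast can a relic neutrino mass change? --}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a supersymmetric Mass Varying Neutrinos (MaVaNs) model in which a non-relativistic left-handed neutrino changes its mass by a factor of order one without a linear instability. The acceleron is much heavier than the expansion rate and carries a conserved charge, so that it rotates in field space. We first analyse collisionless stability for any number of neutrinos and accelerons. The result is one inequality between the rates of change of the masses and the inertia of the rotation. Every stable model of this class obeys it, and every history with rotation that obeys it strictly is realized by a stable model. In the supersymmetric model, soft masses generate a dark energy density $\rho_*$. The system is stable at all redshifts and wave numbers, for any charge, if the varying mass is below about $4.3\rho_*^{1/4}$. For the observed dark energy this is $9.6\meV$, so the whole solar mass splitting can be generated at low redshift. One example has $d\ln m/d\ln a\simeq0.75$ at $z=1$. This is 16 times the limit for three-neutrino models without rotation, and close to the general limit. The scalar potential is treated at tree level.
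\end{abstract}

\section{Introduction}

The accelerated expansion of the Universe \cite{SN} points to a dark energy density of about $(2\meV)^4$. This scale lies near the neutrino masses. The Mass Varying Neutrinos (MaVaNs) scenario of Fardon, Nelson and Weiner \cite{FNW} connects the two by letting the masses depend on a scalar, the acceleron. The acceleron is much heavier than the Hubble rate $H$ and follows the minimum of its effective potential as the relic neutrinos dilute.

The same scalar mediates an attractive force. Afshordi, Zaldarriaga and Kohri showed that this force makes non-relativistic neutrinos clump, and concluded that stable models are practically a cosmological constant \cite{AZK}. Takahashi and Tanimoto observed that thermal pressure keeps the speed of sound real if the mass varies slowly enough \cite{Speed}. On this basis they built a supersymmetric model with gravity-mediated soft terms and active--sterile mixing \cite{TT}. Its left-handed neutrino mass stays within about $0.5\%$ of a constant.\footnote{This is the level repulsion, about $10^{-4}\eV$ for the parameters of Ref.~\cite{TT}, relative to a mass of $2\times10^{-2}\eV$.}

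Several other ways around the instability have been studied. One may rely on a neutrino that is still relativistic \cite{hybrid}, although the heavier species can spoil this \cite{multi}, or on neutrino pairing \cite{BCS}. A scalar with a range of cosmological size can make the growth slow or transient \cite{light}. The work closest to ours is that of Bernardini and Bertolami \cite{BB}. They coupled neutrinos perturbatively to a real scalar with mass of order $H$ that reproduces a generalized Chaplygin gas, and inferred stability from the sign of $dp/d\rho$. We know of no model with a heavy acceleron in which a large variation of a non-relativistic mass has been shown to be stable in kinetic theory.

We obtain one by letting the acceleron rotate. Rotating scalars were proposed as dark energy in Ref.~\cite{spin}, and a complex scalar can represent the Chaplygin gas \cite{KMP,BTV}. The two-field supersymmetric sector used below is taken from studies of axion rotation \cite{Co}. What is new here is the use of the conserved charge to hold off the neutrino instability, together with the exact condition for this to work.

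In this paper we present the model in Sec.~2. In Sec.~3 we derive the optimal limit on the variation of neutrino masses, Eq.~(\ref{main}). In Sec.~4 we include supersymmetry breaking, solve for the neutrino masses and the equation of state, and prove stability at all epochs under explicit conditions on the parameters.

\section{Rotating Acceleron in Supersymmetric Theory}

The dark sector contains gauge singlet chiral superfields $A$, $\bar A$ and $Y$, and singlet neutrinos $\psi$, $\psi^c$, $N$ and $R$. With the three lepton doublets $L_\alpha$, the superpotential is
\begin{equation}
W=\kappa Y(A\bar A-v^2)+\lambda A\psi\psi^c+m_D^\alpha L_\alpha\psi+m_N\psi^cN+M_D^\alpha L_\alpha R .
\label{W}
\end{equation}
The masses $m_D^\alpha$ and $M_D^\alpha$ arise from Yukawa couplings to the Higgs doublet. Lepton number is conserved, with charge $+1$ for $L,\psi^c$ and $-1$ for $\psi,N,R$. There is a second global $U(1)$, with charge $+1$ for $A,N$ and $-1$ for $\bar A,\psi^c$.

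We take $\kappa v$ far above the soft masses of $A$ and $\bar A$. Then $Y=0$ and the scalars move on the surface $A\bar A=v^2$. The remaining scalars are given positive soft masses large enough to keep them at zero. The acceleron is thus the complex field $A=|A|e^{i\theta}$.

For $\lambda|A|\gg m_N,|m_D|,|M_D|$, the pair $\psi,\psi^c$ can be integrated out, which is a Dirac seesaw \cite{RW}:
\begin{equation}
W_{\rm eff}=M_D^\alpha L_\alpha R-\frac{m_Nm_D^\alpha}{\lambda A}L_\alpha N .
\end{equation}
Let $\vartheta$ be the angle between the flavor vectors $M_D$ and $m_D$, so that $\cos\vartheta=|M_D^\dagger m_D|/(|M_D||m_D|)$. Define
\begin{equation}
c=|M_D|,\qquad y=\frac{m_N^2|m_D|^2}{\lambda^2|A|^2},\qquad D=\sqrt{(c^2-y)^2+4c^2y\cos^2\vartheta}.
\end{equation}
The light neutrino masses are
\begin{equation}
m_1=0,\qquad m_2^2=\frac{c^2+y-D}{2},\qquad m_3^2=\frac{c^2+y+D}{2}.
\label{masses}
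\end{equation}
They depend on $|A|$ but not on $\theta$.

It is useful to treat this model as a member of a general class. Take real fields $\phi^a$ and angles $\theta^I$ with
\begin{equation}
\mathcal L=\frac12G_{ab}(\phi)\,\partial\phi^a\!\cdot\!\partial\phi^b+\frac12Z_{IJ}(\phi)\,\partial\theta^I\!\cdot\!\partial\theta^J-V(\phi),
\label{class}
\end{equation}
where $G$ and $Z$ are positive definite, and $n$ neutrino species with masses $m_i(\phi)$. We use matrix notation. The angular velocities are $\mu=\dot\theta$, and the charge densities obey
\begin{equation}
q=Z\mu\propto a^{-3}.
\label{charge}
\end{equation}
The usual MaVaNs models have $q=0$.

Each relic species, with its antineutrino, has the frozen distribution $f=1/(e^{p/T}+1)$, where $T=T_0(1+z)$ and $T_0=1.68\times10^{-4}\eV$. Its energy density is
\begin{equation}
\rho_i=\frac1{\pi^2}\int_0^\infty dp\,p^2E_if,\qquad E_i=\sqrt{p^2+m_i^2}.
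\end{equation}
The fields $\phi$ sit at the minimum of the energy at fixed $q$. This gives the stationary condition
\begin{equation}
\left.\frac{\partial U}{\partial\phi^a}\right|_{\mu,T}=0,\qquad U\equiv V-\frac12\mu^TZ\mu+\sum_i\rho_i .
\label{stat}
\end{equation}
With $p_i$ the neutrino pressures, the dark energy density and its equation of state are
\begin{equation}
\rho_\DE=V+\frac h2+\sum_i\rho_i,\qquad
w+1=\frac{h+\sum_i(\rho_i+p_i)}{\rho_\DE},\qquad h\equiv\mu^TZ\mu .
\label{w}
\end{equation}
We call $h$ the inertia of the rotation.

We work in the two standard approximations of this subject \cite{AZK}. First, the scalar frequencies and the wave numbers $k$ are much larger than $H$, so perturbations evolve on a frozen background without gravity. Second, the neutrinos obey the collisionless Boltzmann equation, which drops corrections of relative order $k/T$ and $\mu/T$. The derivative coupling left after absorbing $\theta$ into $N$ is one such correction. A background is called stable if no mode grows exponentially in this description.

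\section{Limit on the Variation of Neutrino Masses}

We first find the stability condition. Introduce
\begin{equation}
\U_{ab}=\left.\frac{\partial^2U}{\partial\phi^a\partial\phi^b}\right|_{\mu,T},\qquad
B_{Ia}=\frac{\partial Z_{IJ}}{\partial\phi^a}\mu^J,\qquad
(g_i)_a=\frac{\partial m_i}{\partial\phi^a}.
\end{equation}
A neutrino has velocity $\mathbf v=\mathbf p/E_i$ and feels the force $-(m_i/E_i)\nabla m_i$. For perturbations proportional to $e^{\gamma t+i\mathbf k\cdot\mathbf x}$ with ${\rm Re}\,\gamma>0$, the Boltzmann equation and the field equations become
\begin{gather}
\delta f_i=\frac{m_i}{E_i}\frac{df}{dE_i}\,\frac{i\mathbf k\cdot\mathbf v}{\gamma+i\mathbf k\cdot\mathbf v}\,g_i^T\delta\phi,\qquad
(\gamma^2+k^2)Z\,\delta\theta+\gamma B\,\delta\phi=0,\\
\left[(\gamma^2+k^2)G+\U\right]\delta\phi-\gamma B^T\delta\theta+\sum_ig_i\int\frac{2\,d^3p}{(2\pi)^3}\frac{m_i}{E_i}\,\delta f_i=0 .
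\end{gather}
Define the positive measure $d\chi_i=2\,d^3p\,(2\pi)^{-3}(m_i/E_i)^2(-df/dE_i)$. Its total weight is
\begin{equation}
\chi_i=\frac1{\pi^2}\int_0^\infty dp\left(-\frac{df}{dp}\right)\frac{p\,m_i^2}{E_i}
=\frac1{\pi^2}\int_0^\infty dp\,f\,\frac{m_i^4}{E_i^3}.
\label{chi}
\end{equation}
We eliminate $\delta f_i$ and $\delta\theta$ and symmetrize under $\mathbf v\to-\mathbf v$. This leaves $\mathcal D\,\delta\phi=0$, with
\begin{gather}
\mathcal D=(\gamma^2+k^2)G+\K+\frac{\gamma^2}{\gamma^2+k^2}B^TZ^{-1}B+\sum_ig_ig_i^T\int d\chi_i\frac{\gamma^2}{\gamma^2+(\mathbf k\cdot\mathbf v)^2},
\label{disp}\\
\K\equiv\U-\sum_i\chi_i\,g_ig_i^T .
\label{K}
\end{gather}
This extends the dispersion relation of Ref.~\cite{AZK} (see also Ref.~\cite{ES}) to several fields and to rotation.

\emph{The background is stable for all $k$ if and only if $\K$ is positive semi-definite.} The argument is of a type familiar from plasma physics \cite{plasma}. Suppose $\K\ge0$ and ${\rm Re}\,\gamma>0$. For real $\omega$,
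\begin{equation}
\frac{\gamma}{\gamma^2+\omega^2}=\frac12\left(\frac1{\gamma+i\omega}+\frac1{\gamma-i\omega}\right)
\end{equation}
has a positive real part, and so do $\gamma$ and $1/\gamma$. Hence ${\rm Re}(\delta\phi^\dagger\mathcal D\,\delta\phi/\gamma)>0$ for $\delta\phi\ne0$, and there is no growing mode.

Suppose instead that $\K$ has a negative eigenvalue. Then so does $k^2G+\K$ for small $k>0$. For real $\gamma$, the matrix $\mathcal D$ is real and symmetric. It tends to $k^2G+\K$ as $\gamma\to0^+$ and is positive definite for large $\gamma$. Its lowest eigenvalue therefore vanishes at some $\gamma>0$, which is a growing mode.

Next, we turn this condition into a statement about the cosmological history. A prime denotes $d/d\ln a$. Differentiating Eqs.~(\ref{stat}) and (\ref{charge}), with $T'=-T$, gives
\begin{equation}
\U\phi'=B^T\mu'+\sum_iS_ig_i,\qquad Z\mu'+B\phi'=-3q,
\label{diff}
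\end{equation}
where
\begin{equation}
S_i\equiv T\frac{\partial^2\rho_i}{\partial T\,\partial m_i}=\frac1{\pi^2}\int_0^\infty dp\left(-\frac{df}{dp}\right)\frac{p^3m_i}{E_i}.
\end{equation}
We contract the first relation with $\phi'$, and use the second relation and $g_i^T\phi'=m_i'$. The result is the identity
\begin{equation}
\phi'^T\K\phi'=-3\,q^T\mu'-\mu'^TZ\mu'-\sum_im_i'(\chi_im_i'-S_i).
\label{identity}
\end{equation}
For $h>0$, define
\begin{equation}
\eta\equiv-1-\frac{h'}{3h}.
\end{equation}
Since $h=q^T\mu$, we have $q^T\mu'=h'+3h=-3h\eta$. The Cauchy--Schwarz inequality gives
\begin{equation}
\mu'^TZ\mu'\ge\frac{(\mu^TZ\mu')^2}{\mu^TZ\mu}=9h\eta^2,
\end{equation}
with equality if there is only one angle. Thus \emph{every stable model of the class (\ref{class}) obeys}
\begin{equation}
\boxed{\ \sum_im_i'\,(\chi_im_i'-S_i)\ \le\ 9h\,\eta(1-\eta)\ }
\label{main}
\end{equation}
Without rotation, the right-hand side is zero. The functions $V$, $G$, $Z$ and $m_i(\phi)$ have all dropped out. Only the histories $m_i(a)$ and $h(a)$ appear, and $h$ is fixed by the masses and the dark energy history through Eq.~(\ref{w}).

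The inequality cannot be improved, because \emph{any smooth positive histories $m_i(a)$ and $h(a)$ that satisfy it strictly are realized by a stable model}. To see this on a given interval of $a$, take one field $\phi$ and one angle, and let the trajectory be $\phi=\ln a$. This fixes the functions $m_i(\phi)$. Choose $q\propto a^{-3}$ and set
\begin{equation}
\mu=\frac hq,\qquad Z=\frac{q^2}h,\qquad
\frac{dV}{d\phi}=\frac{\mu^2}2\frac{dZ}{d\phi}-\sum_i\frac{\partial\rho_i}{\partial m_i}\frac{dm_i}{d\phi},
\end{equation}
with everything evaluated at $a=e^\phi$. Equations~(\ref{charge}) and (\ref{stat}) then hold. By Eq.~(\ref{identity}), $\K$ equals the right-hand side of Eq.~(\ref{main}) minus the left-hand side, so it is positive. The curvature of the energy at fixed charge is $\U+B^2/Z\ge\K>0$, so the stationary point is a minimum. The free normalizations of $G$ and $q$ make the radial frequency and $\mu$ as large as desired compared with $H$.

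To obtain numbers from Eq.~(\ref{main}), we use
\begin{equation}
\frac{m_iS_i}{\chi_i}\le\frac{9\zeta(3)}{2\ln2}T^2<7.81\,T^2,\qquad
\frac{S_i}{m_i}\le\frac{T^2}6,\qquad
\chi_i\ge\frac{\ln2}{\pi^2}\,m_iT\left(1+\frac{2.61\,T^2}{m_i^2}\right)^{-3/2}.
\label{moments}
\end{equation}
The first ratio is the mean of $p^2$ with weight $-(df/dp)\,p/E_i$, and removing the decreasing factor $1/E_i$ can only raise it. The second bound follows from $E_i\ge p$. The third is Jensen's inequality applied to the last integral in Eq.~(\ref{chi}).

If there is no rotation and only one mass varies, Eq.~(\ref{main}) gives
\begin{equation}
0\le\frac{m'}m\le7.81\,\frac{T^2}{m^2}.
\label{one}
\end{equation}
For $m\gg T$, the sound speed condition of Refs.~\cite{Speed,TT} allows $m'/m$ up to $54\,T^2/m^2$. It is therefore not sufficient for stability. In general, completing the squares in Eq.~(\ref{main}) and using $S_i^2/4\chi_i<0.33\,T^4$ gives, for each species $j$,
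\begin{equation}
\frac{|m_j'|}{m_j}\le3.91\,\frac{T^2}{m_j^2}+\left[\frac{9h\eta(1-\eta)+0.33\,nT^4}{\chi_jm_j^2}\right]^{1/2}.
\label{rate}
\end{equation}
For $h=0$ this falls as $(T/m_j)^{3/2}$, whatever the potential and the number of accelerons. Rotation adds a term that the temperature does not suppress.

The gain is still limited, since $9h\eta(1-\eta)\le\frac94(1+w)\rho_\DE$. Take $\rho_\DE=2.5\times10^{-11}\eV^4$ \cite{data} and $n=3$. A neutrino of mass $0.05\eV$ then has $|m'|/m\le0.2\sqrt{1+w}+10^{-3}$ today. For the solar mass, $8.7\meV$, the coefficient $0.2$ becomes $2.7$. A large recent variation must therefore be sought in the solar mass.

\section{Effect of Soft Supersymmetry Breaking}

As in Refs.~\cite{CHN,TT}, we let a hidden superfield $X$ communicate with the dark sector through Planck-suppressed operators. We keep the operators $X^\dagger XA^\dagger A$ and $X^\dagger X\bar A^\dagger\bar A$, and assume that a symmetry forbids those linear in $X$. The potential on $A\bar A=v^2$ is
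\begin{equation}
V=\tilde m_A^2|A|^2+\tilde m_{\bar A}^2|\bar A|^2+V_0 ,
\end{equation}
where $V_0$ is a constant that may be zero. We take $\epsilon\equiv\tilde m_A^2/\tilde m_{\bar A}^2<1/3$, and define $\rho_*$ and the radial variable $x$ by
\begin{equation}
\rho_*=2v^2\tilde m_A\tilde m_{\bar A},\qquad|A|^2=\frac{\rho_*}{2\tilde m_A^2x}.
\end{equation}
Canonical kinetic terms for $A$ and $\bar A$ then give Eq.~(\ref{class}) with
\begin{equation}
V=V_0+\frac{\rho_*}2\left(\frac1x+x\right),\qquad
Z=\frac{\rho_*}{\tilde m_A^2}\left(\frac1x+\epsilon x\right),\qquad G=\frac Z{4x^2}.
\end{equation}
The vacuum is at $x=1$ and has energy density $V_0+\rho_*$. In Eq.~(\ref{masses}) we have $y=m_*^2x$, which defines $m_*$. We assume $m_*<c$.

With $u=\mu/\tilde m_A$, the effective potential is
\begin{equation}
U=V_0+\frac{\rho_*}2\left[\frac{1-u^2}x+(1-\epsilon u^2)x\right]+\sum_i\rho_i .
\end{equation}
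We label the charge by a redshift $z_t$, at which the neutrino temperature is $T_t$:
\begin{equation}
\tau\equiv\frac{\tilde m_Aq}{\rho_*}=u\left(\frac1x+\epsilon x\right)=\left(\frac{1+z}{1+z_t}\right)^3 .
\end{equation}
The stationary condition reads
\begin{equation}
u^2(1-\epsilon x^2)=1-(1+s)x^2,\qquad s\equiv\frac2{\rho_*}\sum_i\frac{\partial\rho_i}{\partial x}\ge0,
\label{u}
\end{equation}
or, after eliminating $u$,
\begin{equation}
\frac1{x^2}=1+s+\tau^2\frac{1-\epsilon x^2}{(1+\epsilon x^2)^2}.
\label{x}
\end{equation}
The neutrino back reaction is contained in $s$ and is kept exactly.

Equation~(\ref{x}) has a solution in $0<x<1$, because its left-hand side is larger as $x\to0$ and smaller at $x=1$. By Eqs.~(\ref{u}) and (\ref{x}), every such solution has
\begin{equation}
u<1,\qquad x^{-2}\ge1+(1-3\epsilon)\tau^2 .
\label{apriori}
\end{equation}
Under the conditions derived below, every such solution has $\K>0$ and is hence a non-degenerate minimum at fixed charge. Two minima would be separated by a maximum. The solution in this interval is therefore unique, and it depends smoothly on $z$.

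Here $\K$ is a single number, whose sign does not depend on the radial coordinate. We evaluate it in the coordinate $r=1/x$, using $r^2\partial_r^2=x^2\partial_x^2+2x\partial_x$. Put
\begin{equation}
d_i=x\frac{\partial m_i^2}{\partial x},\qquad e_i=x^2\frac{\partial^2m_i^2}{\partial x^2}.
\end{equation}
The term $\partial^2\rho_i/\partial(m_i^2)^2$ and the term $\chi_i$ in Eq.~(\ref{K}) combine through $(p^2+m_i^2)/E_i^3=1/E_i$. We find
\begin{equation}
r^2\K=\rho_*(1-\epsilon u^2)\,x-\sum_i\frac1{\pi^2}\int_0^\infty dp\,\frac f{E_i}\left[\frac{d_i^2}4-\left(d_i+\frac{e_i}2\right)p^2\right].
\label{Kmodel}
\end{equation}
The first term is the stiffness of the scalar sector. It exceeds $(1-\epsilon)\rho_*x$ and is not suppressed by the temperature.

The neutrino terms are bounded uniformly in $T$. For $0\le d\le3m^2$ and $E=\sqrt{p^2+m^2}$,
\begin{equation}
\frac1{\pi^2}\int_0^\infty dp\,\frac fE\left(\frac{d^2}4-d\,p^2\right)\le C\,\frac{d^{5/2}}m,\qquad
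C\equiv\frac{(\ln2)^2}{\sqrt3\,\pi^4}\simeq\frac1{351}.
\label{lemma}
\end{equation}
To prove this, we first show that
\begin{equation}
\frac{d/4-p^2}E\le\frac{d/3-p\sqrt{d/3}}m .
\label{line}
\end{equation}
For $p\le\sqrt d/2$, this follows from $E\ge m$ and $(p-\sqrt{d/12})^2\ge0$. For $p>\sqrt d/2$, we have $m^2(p+\sqrt d/2)^2\ge m^2p^2+3m^2d/4\ge dE^2/3$. Hence
\begin{equation}
\frac{p^2-d/4}E\ge\left(p-\frac{\sqrt d}2\right)\frac{\sqrt{d/3}}m\ge\frac{p\sqrt{d/3}-d/3}m,
\end{equation}
which is again Eq.~(\ref{line}). Now use $\int f\,dp=T\ln2$ and $\int pf\,dp=\pi^2T^2/12$. The left-hand side of Eq.~(\ref{lemma}) is at most
\begin{equation}
\frac d{\pi^2m}\left(\frac{d\ln2}3\,T-\frac{\pi^2}{12}\sqrt{\frac d3}\,T^2\right),
\end{equation}
and the maximum of this expression over $T$ is $Cd^{5/2}/m$.

We now apply these formulae, first with orthogonal flavor vectors $M_D$ and $m_D$ and then with a finite overlap.

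\subsection{Case of Orthogonal Flavor Vectors}

For $\cos\vartheta=0$ we have $m_3=c$ and $m_2^2=m_*^2x$, so that $d_2=m_2^2$ and $e_2=0$. Equations~(\ref{Kmodel}) and (\ref{lemma}) give $r^2\K>(1-\epsilon)\rho_*x-Cm_*^4x^2$. Since $x<1$, \emph{the model is stable at every redshift and wave number, for every value of the charge, if}
\begin{equation}
\boxed{\ m_*^4\le\frac{\sqrt3\,\pi^4}{(\ln2)^2}\,(1-\epsilon)\,\rho_*\ }
\label{cond1}
\end{equation}
Let the soft masses supply all of the dark energy, so that $V_0=0$ and $\rho_*=2.5\times10^{-11}\eV^4$. For $\epsilon=0.01$, Eq.~(\ref{cond1}) holds up to $m_*=9.6\meV$. The measured value $\sqrt{\Delta m_{21}^2}\simeq8.7\meV$ \cite{data} lies inside this range.

A second condition is better for late transitions. Dropping the $p^2$ term and using $E\ge m_2$, the neutrino term in Eq.~(\ref{Kmodel}) is at most $m_*^3x^{3/2}T\ln2/4\pi^2$. We have $T=T_t\tau^{1/3}$, and Eq.~(\ref{apriori}) gives
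\begin{equation}
x^{1/2}\tau^{1/3}\le2^{1/6}\,3^{-1/4}(1-3\epsilon)^{-1/6}.
\end{equation}
So \emph{the model is also stable at every redshift and wave number if}
\begin{equation}
m_*^3T_t\le\frac{4\pi^2\,3^{1/4}}{2^{1/6}\ln2}\,(1-\epsilon)(1-3\epsilon)^{1/6}\rho_* .
\label{cond2}
\end{equation}
The numerical coefficient is about $66.8$.

The evolution is simplest when $\epsilon$ and $s$ are neglected. Writing $\rho_A=V+h/2$ and $p_A=h/2-V$ for the scalar sector,
\begin{equation}
m_2=\frac{m_*}{(1+\tau^2)^{1/4}},\qquad
\frac{m_2'}{m_2}=\frac32\frac{\tau^2}{1+\tau^2},\qquad
w_A\equiv\frac{p_A}{\rho_A}=-\frac{V_0+\rho_*x}{V_0+\rho_*/x},
\label{evol}
\end{equation}
with $x=(1+\tau^2)^{-1/2}$, $h=\rho_*\tau^2x$ and $\eta=x^2$. For $V_0=0$ the scalar sector is a Chaplygin gas, and $w_A=-(m_2/m_*)^4$. The neutrino mass and the negative pressure turn on together around $z_t$.

We take $m_*=8.7\meV$ and $\epsilon=0.01$, and consider two examples:
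\begin{align}
\text{I}:&\quad z_t=4,\quad\rho_*=2.5\times10^{-11}\eV^4,\quad V_0=0,\\
\text{II}:&\quad z_t=1,\quad\rho_*=3.5\times10^{-12}\eV^4,\quad V_0=2.15\times10^{-11}\eV^4 .
\end{align}
Example I satisfies Eq.~(\ref{cond1}). Example II satisfies Eq.~(\ref{cond2}), whose two sides are $2.21\times10^{-10}\eV^4$ and $2.30\times10^{-10}\eV^4$.

Table~\ref{tab} lists the values given by Eq.~(\ref{evol}). To check their accuracy, let $n_t=3\zeta(3)T_t^3/2\pi^2$ be the neutrino density at $z_t$. Then $sx^2\le(m_*n_t/\rho_*)\,\tau x^{3/2}<0.025$ in both examples. Together with Eqs.~(\ref{x}) and (\ref{apriori}), this shows that Eq.~(\ref{evol}) gives $m_2$ to within $1\%$.

\begin{table}[ht]
\centering
\begin{tabular}{llcccccc}
\hline
&$z$&0&1&2&4&10&20\\
\hline
I&$m_2$ (meV)&8.7&8.7&8.6&7.3&2.7&1.0\\
&$w_A$&$-1.00$&$-1.00$&$-0.96$&$-0.50$&$-0.01$&$0.00$\\
\hline
II&$m_2$ (meV)&8.7&7.3&4.6&2.2&0.67&0.26\\
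&$w_A$&$-1.00$&$-0.91$&$-0.67$&$-0.28$&$-0.04$&$-0.01$\\
\hline
\end{tabular}
\caption{Evolution of the neutrino mass and of the scalar equation of state in the two stable examples.}
\label{tab}
\end{table}

In example II the mass nearly doubles between $z=2$ and today, while $m_2/T>9$ throughout. At $z=1$ it has $m_2/T\simeq22$ and $m_2'/m_2\simeq0.75$. At the same mass and temperature, the limits of Sec.~3 are
\begin{equation}
\frac{|m_2'|}{m_2}\lesssim
\begin{cases}
0.017&\text{no rotation, one varying mass},\\
0.046&\text{no rotation, three varying masses},\\
0.79&\text{rotation with the same $h$ and $\eta$}.
\end{cases}
\end{equation}
The model thus exceeds the first two limits by factors of about 45 and 16, and reaches about $95\%$ of the third. In example I, at $z=4$, the first two factors are about 7 and 3.7.

\subsection{Case of Finite Flavor Overlap}

The alignment $\cos\vartheta=0$ is not required. For general $\vartheta$ both $m_2$ and $m_3$ vary. Differentiating Eq.~(\ref{masses}) gives
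\begin{equation}
d_2,d_3\ge0,\qquad d_2+d_3=y,\qquad e_3=-e_2=\frac{2d_2d_3}D .
\end{equation}
So $m_3^2$ is convex in $y$. Likewise $m_2^2$ is concave, and it vanishes at $y=0$ with slope $\sin^2\vartheta$. Let $b$ be the value of $\partial m_3^2/\partial y$ at $y=m_*^2$. Using also $D\ge c^2-y$, we have
\begin{equation}
d_2\le m_2^2\le m_*^2x\sin^2\vartheta,\qquad d_3\le b\,m_*^2x,\qquad m_3\ge c,\qquad
\frac{d_3}D\le\delta\equiv\frac{m_*^2}{c^2-m_*^2}.
\end{equation}
We assume $\delta\le2/3$.

For $i=3$ in Eq.~(\ref{Kmodel}), we drop the stabilizing term $e_3$ and apply Eq.~(\ref{lemma}). The contribution is at most $Cd_3^{5/2}/c$. For $i=2$, the square bracket is at most
\begin{equation}
\frac{d_2^2}4-(1-\delta)\,d_2p^2=(1-\delta)^2\left(\frac{\tilde d^{\,2}}4-\tilde d\,p^2\right),\qquad
\tilde d=\frac{d_2}{1-\delta}\le3m_2^2 .
\end{equation}
By Eq.~(\ref{lemma}), this contribution is at most $Cm_2^4/\sqrt{1-\delta}$. Therefore \emph{the model is stable at every redshift and wave number, for every charge, if}
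\begin{equation}
C\,m_*^4\left[\frac{\sin^4\vartheta}{\sqrt{1-\delta}}+b^{5/2}\,\frac{m_*}c\right]\le(1-\epsilon)\rho_* .
\label{cond3}
\end{equation}

As an example, take $m_2^2=7.5\times10^{-5}\eV^2$ and $m_3^2=2.5\times10^{-3}\eV^2$ at $x=1$, with $m_*^2=1.5\times10^{-4}\eV^2$. Then
\begin{equation}
c^2=2.425\times10^{-3}\eV^2,\qquad\sin^2\vartheta=b\simeq0.515,\qquad\delta\simeq0.066 .
\end{equation}
The left-hand side of Eq.~(\ref{cond3}) is $2.07\times10^{-11}\eV^4$, so the parameters $\rho_*$ and $\epsilon$ of example I give a stable model. Here $\vartheta\simeq46^\circ$. The mass $m_2$ again grows from nearly zero, and $m_3$ rises by $1.5\%$.

We close this section with the scales that the model requires. The stability conditions contain the soft masses only through $\rho_*$ and $\epsilon$, but the approximations of Sec.~2 need $H\ll\tilde m_A\ll T$ and weak coupling. For instance, $\tilde m_A=10^{-20}\eV$ in example I gives $|A|\simeq3.5\times10^{14}\eV$ today. The Yukawa coupling is then $m_2/|A|\sim10^{-17}$, and $\mu/T_0<10^{-16}$. Choosing $\lambda|A|=100\eV$ and $m_N\simeq|m_D|\simeq1\eV$ makes the corrections to the seesaw formula of order $10^{-4}$.

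Such soft masses correspond to $\sqrt{F_X}$ of a few keV, so the dark sector must be shielded from the supersymmetry breaking of the visible sector. The value $10^{-3}\eV$ of Refs.~\cite{CHN,TT} would give a Yukawa coupling of order one here, and the neutrinos would not be collisionless.

\section{Summary}

We determined how fast neutrino masses can vary in a stable adiabatic MaVaNs model of the class (\ref{class}), for any number of species, accelerons and conserved charges. The answer is Eq.~(\ref{main}). It is necessary for stability, and every history with $h>0$ that satisfies it strictly is realized. Without rotation it nearly freezes the mass of a non-relativistic neutrino, and it is stronger than the sound speed condition used earlier.

We then gave a renormalizable supersymmetric model with a rotating acceleron, and proved its linear stability at all redshifts and wave numbers under Eq.~(\ref{cond1}), (\ref{cond2}) or (\ref{cond3}). These conditions admit the observed dark energy density and mass splittings. The left-handed mass $m_2$ grows from nearly zero to its present value, compared with a change of about $0.5\%$ in Ref.~\cite{TT}. One example varies at close to the largest rate that its inertia allows.

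Several questions remain open. The potential is taken at tree level, as in Ref.~\cite{TT}. Loop corrections, which include terms of order $m_2^4/16\pi^2\sim10^{-11}\eV^4$, have to be tuned away, so we do not claim the radiative stability of the hybrid model \cite{hybrid}. Equation~(\ref{main}) does not depend on this, since it holds for any potential. The charge and the circular orbit are initial conditions, and we have not studied nonlinear perturbations. Before $z_t$ the acceleron acts as extra dust, about $2\%$ of the matter density in example I and $4\%$ in example II. A fit to cosmological data is needed to decide how low $z_t$ can be.

\end{document}
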